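\documentclass[11pt]{amsart}
\usepackage[margin=37.5mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Local chain classes and s-limit shadowing]{Local chain classes and s-limit shadowing of conservative homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B65; 37B20; 37C20}
\keywords{shadowing; s-limit shadowing; chain relation; conservative homeomorphism; generic property}

\begin{abstract}
On any compact connected manifold of dimension at least two, we prove that a generic volume-preserving homeomorphism does not have the s-limit shadowing property. This answers a question of Bobok, \v{C}in\v{c}, Oprocha, and Troubetzkoy.
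\end{abstract}

\maketitle

\section{Introduction}

Shadowing is generic among the homeomorphisms of a closed smooth manifold \cite{PP}, and by a theorem of Guih\'eneuf and Lefeuvre \cite{GL}, it remains generic among the volume-preserving ones in dimension at least two. Bobok et al.\ \cite{BCOT1} showed that the stronger property of s-limit shadowing is generic among the Lebesgue measure-preserving maps of the circle. They asked whether it is also generic among the volume-preserving homeomorphisms of manifolds of dimension greater than one \cite[Question B]{BCOT2}. In this paper, we answer the question in the negative. On every compact connected manifold of such a dimension, the volume-preserving homeomorphisms with s-limit shadowing form a meager set.

Let $(X,d)$ be a compact metric space, and write $B_\epsilon(A)=\{x\in X\colon d(x,A)<\epsilon\}$ for $A\subset X$ and $\epsilon>0$. We begin with the two shadowing properties (see \cite{LS,MO}).

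\begin{defi}
\normalfont
Let $f\colon X\to X$ be a continuous map and let $\delta,\epsilon>0$.
\begin{itemize}
\item A {\em $\delta$-chain} of $f$ is a finite sequence $(x_i)_{i=0}^k$, $k\ge1$, with $d(f(x_i),x_{i+1})\le\delta$ for $0\le i<k$. An infinite sequence $(x_i)_{i\ge0}$ with the same property is a {\em $\delta$-pseudo orbit}. It is a {\em $\delta$-limit-pseudo orbit} if also $d(f(x_i),x_{i+1})\to0$.
\item A point $z$ {\em $\epsilon$-shadows} $(x_i)_{i\ge0}$ if $d(f^i(z),x_i)\le\epsilon$ for all $i\ge0$. It {\em $\epsilon$-limit shadows} $(x_i)_{i\ge0}$ if also $d(f^i(z),x_i)\to0$.
\item The {\em shadowing property} means that each $\epsilon>0$ admits a $\delta>0$ for which all $\delta$-pseudo orbits are $\epsilon$-shadowed. The {\em s-limit shadowing property} means that each $\epsilon>0$ admits a $\delta>0$ for which all $\delta$-limit-pseudo orbits are $\epsilon$-limit shadowed.
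\end{itemize}
\end{defi}

We state our theorem using a local form of a necessary condition for s-limit shadowing found by Kawaguchi \cite{Ka1}. Suppose that $f$ is {\em chain transitive}, that is, any two points are joined by a $\delta$-chain for every $\delta>0$. Let $m(\delta)$ be the greatest common divisor of the numbers $k$ for which there is a $\delta$-chain with $x_0=x_k$. Richeson and Wiseman \cite{RW} showed that $X$ splits into $m(\delta)$ clopen sets which are cyclically permuted by $f$. The one containing $y$ is
\[
\mathcal{D}^\delta(y)=\{x\in X\colon\text{some $\delta$-chain $(x_i)_{i=0}^k$ has $x_0=x$ and $x_k=f^k(y)$}\}.
\]
Put $\mathcal{D}(y)=\bigcap_{\delta>0}\mathcal{D}^\delta(y)$. By \cite[Proposition 1.1 and Lemma 2.1]{Ka1}, s-limit shadowing forces $\mathcal{D}(y)$ to depend continuously on $y$. Equivalently, each $\epsilon>0$ admits a $\delta>0$ such that
\begin{equation}\label{eq:global}
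\mathcal{D}^\delta(y)\subset B_\epsilon(\mathcal{D}(y))\quad\text{for all }y\in X.
\end{equation}

\begin{rem}
\normalfont
In \cite{Ka1}, the condition \eqref{eq:global} serves to construct distributionally scrambled sets. It gives no information on our question as it stands. A volume-preserving homeomorphism of a compact connected manifold $M$ is non-wandering, and hence chain transitive by connectedness (see \cite{RW}). Connectedness also gives $\mathcal{D}^\delta(y)=\mathcal{D}(y)=M$ for all $y$ and $\delta$.
\end{rem}

The condition becomes effective when the chains are confined to a subset.

\begin{defi}
\normalfont
For a continuous map $g\colon X\to X$, $K\subset X$, $y\in X$, and $\delta>0$, let $\mathcal{D}_K^\delta(g,y)$ be the set of $x\in X$ for which there is a $\delta$-chain $(x_i)_{i=0}^k$ of $g$, contained in $K$, with $x_0=x$ and $x_k=g^k(y)$. We call
\[
\mathcal{D}_K(g,y)=\bigcap_{\delta>0}\mathcal{D}_K^\delta(g,y)
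\]
the {\em local chain class} of $y$ in $K$.
\end{defi}

\begin{rem}
\normalfont
If the forward $g$-orbits of $z$ and $y$ lie in $K$ and $d(g^i(z),g^i(y))\to0$, then $z\in\mathcal{D}_K(g,y)$. Indeed, for each $\delta>0$, the sequence $(z,g(z),\dots,g^{k-1}(z),g^k(y))$ is a $\delta$-chain in $K$ when $k$ is large.
\end{rem}

Let $M$ be a compact connected topological manifold, possibly with boundary, with a metric $d$. An {\em Oxtoby--Ulam measure} on $M$ is a finite Borel measure which has no atoms, is positive on non-empty open sets, and vanishes on $\partial M$. Any Riemannian volume is an example. For such a measure $\mu$, let $\mathcal{H}(M,\mu)$ be the group of $\mu$-preserving homeomorphisms of $M$. It is a Polish group in the topology given by
\[
d_{C^0}(f,g)=\sup_{x\in M}d(f(x),g(x)).
\]
A property is {\em generic} in a closed subgroup $G$ if it holds on a dense $G_\delta$-subset of $G$. The {\em support} of a homeomorphism is the closure of the set of points that it moves.

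Our main theorem says that the local form of \eqref{eq:global} generically fails in every open subset of the manifold.

\begin{thm}
Suppose that $M$, $\mu$, and $G$ satisfy the following conditions:
\begin{itemize}
\item[(1)] $M$ is a compact connected topological manifold of dimension $n\ge2$,
\item[(2)] $\mu$ is an Oxtoby--Ulam measure on $M$,
\item[(3)] $G$ is a closed subgroup of $\mathcal{H}(M,\mu)$ containing every element whose support lies in an open set homeomorphic to $\mathbb{R}^n$.
\end{itemize}
Then, a generic $f\in G$ has the following property:
\begin{itemize}
\item[(4)] For every non-empty open set $W\subset M$, there are $m\ge1$, a compact set $K\subset W$, and $\epsilon>0$ such that for every $\delta>0$, some periodic point $y$ of $f$ satisfies $\{f^{mi}(y)\colon i\ge0\}\subset K$ and
\[
\mathcal{D}_K^\delta(f^m,y)\not\subset B_\epsilon\bigl(\mathcal{D}_{B_\epsilon(K)}(f^m,y)\bigr).
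\]
\end{itemize}
\end{thm}

\begin{rem}
\normalfont
The principal case is $G=\mathcal{H}(M,\mu)$. The condition (3) also holds for the identity component of this group, and for the subgroup fixing $\partial M$ pointwise. No smooth structure or triangulation of $M$ is needed.
\end{rem}

The link with s-limit shadowing is the next proposition. Its proof adapts that of \cite[Proposition 1.1]{Ka1}: a chain is continued by a true orbit, and a point which limit shadows the result lies in the class of that orbit.

\begin{prop}
Let $f\colon X\to X$ be a continuous map with the s-limit shadowing property. Then, for every $\epsilon>0$, there is $\delta>0$ such that
\[
\mathcal{D}_K^\delta(f^m,y)\subset B_\epsilon\bigl(\mathcal{D}_{B_\epsilon(K)}(f^m,y)\bigr)
\]
whenever $m\ge1$, $K\subset X$, and $\{f^{mi}(y)\colon i\ge0\}\subset K$.
\end{prop}

The conclusion is incompatible with the property (4), so we obtain the answer to \cite[Question B]{BCOT2}.

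\begin{cor}
Under the conditions (1), (2), and (3) in Theorem 1.1, the elements of $G$ with the s-limit shadowing property form a meager subset of $G$. In particular, a generic $f\in\mathcal{H}(M,\mu)$ does not have the s-limit shadowing property.
\end{cor}

\begin{rem}
\normalfont
The closest earlier result is \cite[Theorem 1.2]{Ka2}, which states that s-limit shadowing generically fails in the group of all homeomorphisms of a closed differentiable manifold. It has no bearing on $\mathcal{H}(M,\mu)$, which is nowhere dense in that group. Moreover, an element of $\mathcal{H}(M,\mu)$ has a single chain component and no proper attractor or repeller, so an obstruction has to be found inside a chain transitive system.

A transitive map with shadowing and without s-limit shadowing was constructed in \cite{GOP}. By \cite{GL}, a generic $f\in\mathcal{H}(M,\mu)$ has the shadowing and specification properties. Thus, Corollary 1.1 shows that such examples exist on every compact connected manifold of dimension at least two, and that they are typical there among conservative homeomorphisms. It also shows that the L-shadowing property of \cite{ACCV}, a two-sided strengthening of s-limit shadowing, generically fails in $\mathcal{H}(M,\mu)$.
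\end{rem}

In fact, a pseudo orbit with a single jump already witnesses the failure. For a homeomorphism $f$ of $M$, $x\in M$, and $r>0$, put
\begin{align*}
W_r^s(x)&=\{z\in M\colon d(f^i(z),f^i(x))\le r\text{ for all }i\ge0\},\\
W_r^u(x)&=\{z\in M\colon d(f^i(z),f^i(x))\le r\text{ for all }i\le0\},\\
W^s(x)&=\{z\in M\colon\lim_{i\to\infty}d(f^i(z),f^i(x))=0\}.
\end{align*}
Suppose that $f$ has both the shadowing property and the property (4). Take $m$, $K$, and $\epsilon$ as in (4) for $W=M$, and put $r=\epsilon/3$. Given $0<\gamma<r$, choose $\delta>0$ such that all $\delta$-pseudo orbits of $f^m$ are $\gamma$-shadowed. By (4), there are a periodic point $y$ whose $f^m$-orbit lies in $K$, and a $\delta$-chain $(x_i)_{i=0}^k$ of $f^m$ in $K$, such that
\[
x_k=f^{mk}(y)\quad\text{and}\quad x_0\notin B_\epsilon\bigl(\mathcal{D}_{B_\epsilon(K)}(f^m,y)\bigr).
\]
Take $w$ with $d(f^{mi}(w),x_i)\le\gamma$ for $0\le i\le k$, and put $x=f^{mk}(w)$ and $p=x_k$. Then, $d(x,p)\le\gamma$. If $z\in W_r^u(x)\cap W_r^s(p)\cap W^s(p)$, then $z_0=f^{-mk}(z)$ is asymptotic to $y$, its forward $f^m$-orbit lies in $B_\epsilon(K)$, and $d(z_0,x_0)<\epsilon$. By Remark 1.2, this contradicts the choice of $x_0$. Since shadowing is generic in $\mathcal{H}(M,\mu)$ \cite{GL}, we arrive at the following.

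\begin{cor}
Let $M$ and $\mu$ be as in Theorem 1.1. For a generic $f\in\mathcal{H}(M,\mu)$, there is $r>0$ such that for every $\gamma>0$, there are $x\in M$ and a periodic point $p$ with $d(x,p)\le\gamma$ and
\[
W_r^u(x)\cap W_r^s(p)\cap W^s(p)=\emptyset.
\]
\end{cor}

\section{Proof of the main results}

This section contains the proofs of Theorem 1.1 and Proposition 1.1. Until the last proof, $M$, $\mu$, and $G$ satisfy the conditions (1), (2), and (3) in Theorem 1.1. We write $M^\circ=M\setminus\partial M$. For an open set $V\subset M^\circ$, we denote by $G_V$ the group of elements of $G$ whose supports lie in $V$. Every $a\in G_V$ satisfies $a(V)=V$.

\begin{rem}
\normalfont
We use three classical facts.
\begin{itemize}
\item[(F1)] Let $S$ be a closed ball or a closed spherical shell in $\mathbb{R}^n$, $n\ge2$. If $\nu_1$ and $\nu_2$ are Oxtoby--Ulam measures on $S$ of equal mass, then there is a homeomorphism $b$ of $S$, fixing $\partial S$ pointwise, with $\nu_2(b(E))=\nu_1(E)$ for all Borel sets $E\subset S$ \cite{OU} (see also \cite{AP}).
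\item[(F2)] Let $D_0\subset\operatorname{int}D_1$ be concentric closed round balls in $\mathbb{R}^n$. Let $h$ be an orientation-preserving embedding of an open neighborhood of $D_0$ into $\mathbb{R}^n$ with $h(D_0)\subset\operatorname{int}D_1$. Then, $h|_{D_0}$ extends to a homeomorphism of $D_1$ fixing $\partial D_1$ pointwise. This is the topological disc theorem, a consequence of the stable homeomorphism and annulus theorems \cite{BG,Ki,Q}.
\item[(F3)] $M$ has finite open covers of arbitrarily small mesh which are unions of $n+1$ families, each consisting of pairwise disjoint sets \cite{Os}.
\end{itemize}
A {\em $\mu$-chart} at $p\in M^\circ$ is an identification of an open neighborhood of $p$ with an open round ball in $\mathbb{R}^n$ centered at $p=0$, under which $\mu$ is a constant multiple of the Lebesgue measure. To obtain one, apply (F1) to a coordinate ball about $p$ whose boundary is $\mu$-null, and then pass to a smaller ball centered at the image of $p$. A $\mu$-chart may be shrunk and rescaled.
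\end{rem}

The first lemma is a version of the usual $C^0$-perturbation lemma for finite sets (compare \cite{NS,OU}). What matters for us is that $\gamma$ depends neither on the number of points nor on the open set $V$.

\begin{lem}
For every $\eta>0$, there is $\gamma>0$ with the following property. Let $V\subset M^\circ$ be open, let $u_1,\dots,u_k$ be distinct points, and let $v_1,\dots,v_k$ be distinct points. Suppose that for each $i$, the points $u_i$ and $v_i$ are joined by a path in $V$ of diameter less than $\gamma$. Then, there is $a\in G_V$ with $d_{C^0}(a,{\rm id})<\eta$ and $a(u_i)=v_i$ for all $i$.
\end{lem}

\begin{proof}
We first note that $G_W$ acts transitively on any connected open set $W\subset M^\circ$. Let $u\in W$, and let $v\ne u$ be close to $u$ in a $\mu$-chart at $u$ contained in $W$. Fix a two-dimensional linear subspace containing $u-v$. In the direction of this subspace, rotate each sphere centered at $(u+v)/2$ by an angle which depends continuously on the radius, equals $\pi$ at radius $|u-v|/2$, and vanishes at radii at least $|u-v|$. This defines an element of $G_W$ taking $u$ to $v$. Hence, the orbits of $G_W$ in $W$ are open, and there is only one orbit.

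Take a cover as in (F3) with mesh less than $\eta/(2n+2)$, and let $\gamma$ be a Lebesgue number for it. For each $i$, choose a member $O_i$ of the cover containing the given path. Let $W_i$ be the component of $O_i\cap V$ containing $u_i$ and $v_i$. Choose distinct points $w_i\in W_i$, different from all $u_j$ and $v_j$.

Since $n\ge2$, the open set $W_i\setminus\{u_j,w_j\colon j\ne i\}$ is connected. So there is $a_i\in G$, supported in this set, with $a_i(u_i)=w_i$. Let $a'$ be the composition of all $a_i$, ordered so that those whose sets $O_i$ belong to the same family are consecutive. Then, $a'\in G_V$ and $a'(u_i)=w_i$ for all $i$. The part of the composition coming from one family preserves each member of that family and is the identity elsewhere, so it moves points by less than $\eta/(2n+2)$. Thus, $d_{C^0}(a',{\rm id})<\eta/2$.

In the same way, we find $a''\in G_V$ with $a''(v_i)=w_i$ for all $i$ and $d_{C^0}(a'',{\rm id})<\eta/2$. The map $a=(a'')^{-1}\circ a'$ is as required.
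\end{proof}

We write points of $\mathbb{R}^n$ as $(t,w)\in\mathbb{R}\times\mathbb{R}^{n-1}$. Put $\lambda=4^{-1/(n-1)}$ and
\[
L_\pm(t,w_1,w_2,\dots,w_{n-1})=(4t,\pm\lambda w_1,\lambda w_2,\dots,\lambda w_{n-1}).
\]
Both maps preserve the Lebesgue measure. The second lemma turns a periodic point into a linear saddle. This kind of local modification goes back to \cite{DF} and is also used in \cite{GL}.

\begin{lem}
Let $f\in G$, and let $p\in M^\circ$ be a periodic point of $f$ with least period $m$. Every neighborhood of $f$ in $G$ contains some $g$ with the following properties:
\begin{itemize}
\item[(1)] $g=f$ on the orbit of $p$,
\item[(2)] in a $\mu$-chart at $p$, the map $g^{-m}$ coincides near $p$ with $L_+$ or $L_-$,
\item[(3)] for any neighborhood $W$ of $p$, every $g'\in G$ close enough to $g$ has a point $y\in W$ with $(g')^m(y)=y$.
\end{itemize}
\end{lem}

\begin{proof}
In a $\mu$-chart at $p$, take a small closed ball $D_1$ centered at $p$ and containing no other point of the orbit. Choose $L\in\{L_+,L_-\}$ so that $h=L\circ f^m$ preserves the orientation near $p$. If $D_0$ is a small enough concentric ball, (F2) extends $h|_{D_0}$ to a homeomorphism $a_0$ of $D_1$ fixing $\partial D_1$ pointwise.

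Let $S=D_1\setminus\operatorname{int}D_0$. Since $h$ preserves $\mu$, the formula $\nu(E)=\mu(a_0(E))$ defines an Oxtoby--Ulam measure on $S$ with $\nu(S)=\mu(S)$. By (F1), there is a homeomorphism $b$ of $S$, fixing $\partial S$ pointwise, with $\nu(b(E))=\mu(E)$. Define $a$ to be $h$ on $D_0$, $a_0\circ b$ on $S$, and the identity outside $D_1$. Then, $a\in G$.

The map $g=f\circ a^{-1}$ satisfies (1), and it is as close to $f$ as we wish if $D_1$ is small. Near $p$, we have $g^{-m}=a\circ f^{-m}=L$, which is (2).

For (3), take a closed ball $D\subset W$ centered at $p$ on which $g^{-m}=L$. If $g'$ is close to $g$, then
\[
x\mapsto({\rm id}-L)^{-1}\bigl((g')^{-m}(x)-L(x)\bigr)
\]
maps $D$ into itself. By Brouwer's theorem it has a fixed point $y$, and then $(g')^{-m}(y)=y$.
\end{proof}

Next, we describe the features of this saddle which survive $C^0$-perturbations. Fix $\kappa$ with $\lambda<\kappa<1$. A {\em box} is a set $Q\subset M^\circ$ together with a chart, defined on a neighborhood of $Q$, in which
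\[
Q=[-10,10]\times[-1,1]^{n-1}.
\]
We use this chart to speak of segments, cubes, and the coordinate $t$ in $Q$. Distances and diameters always refer to $d$. Put
\[
C=[-2,2]\times[-1,1]^{n-1}\quad\text{and}\quad K=[-3/2,9]\times[-\kappa,\kappa]^{n-1},
\]
and fix $\epsilon>0$, depending only on the box, such that
\begin{equation}\label{eq:eps}
\begin{gathered}
B_\epsilon(K)\subset[-2,10]\times[-1,1]^{n-1},\\
d(Q\cap\{t\le1\},Q\cap\{t\ge2\})>\epsilon.
\end{gathered}
\end{equation}
For $m\ge1$, let $\mathcal{O}(Q,m)$ be the set of $f\in G$ such that
\begin{itemize}
\item[(B1)] $f^{-i}(Q)\cap Q=\emptyset$ for $0<i<m$,
\item[(B2)] $f^{-m}(C)\subset(-9,9)\times(-\kappa,\kappa)^{n-1}$,
\item[(B3)] $f^{-m}(C\cap\{t\ge1\})\subset\{t>2\}$ and $f^{-m}(C\cap\{t\le-1\})\subset\{t<-2\}$.
\end{itemize}
By compactness, $\mathcal{O}(Q,m)$ is open in $G$. The next lemma shows that there are enough such sets.

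\begin{lem}
For every non-empty open set $W\subset M$, the union of the sets $\mathcal{O}(Q,m)$, over all boxes $Q\subset W$ and all $m\ge1$, is dense in $G$.
\end{lem}

\begin{proof}
Let $f\in G$, and take a non-empty connected open set $B\subset W\cap M^\circ$ of small diameter. By the Poincar\'e recurrence theorem, some $p\in B$ returns to $B$. Let $m$ be its first return time. As shown in the proof of Lemma 2.1, there is $a\in G_B$ with $a(f^m(p))=p$. The map $a\circ f$ is close to $f$ and has $p$ as a periodic point with least period $m$.

Apply Lemma 2.2 to $a\circ f$ to obtain $g$. Rescale the $\mu$-chart so that the corresponding box $Q$ is a very small neighborhood of $p$. Then, $Q\subset W$, the condition (B1) holds for $g$, and $g^{-m}=L_\pm$ on $C$. The last equality gives (B2) and (B3).
\end{proof}

The following lemma is the main step. Orbits of $f^m$ enter $C$ from the left or from the right. We find a region which cannot be reached from the right within $C$, but which contains a cycle of small jumps accessible from the right by a fine chain. The jumps of the cycle can be made inside the region.

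Building trapping regions from a grid is standard in Conley theory (see, e.g., \cite{KMV}). The cycle plays the role which accessible periodic points on basin boundaries play in the plane \cite{AY}.

\begin{lem}
Let $f\in\mathcal{O}(Q,m)$ and $\gamma>0$, and put $F=f^{-m}$. Then, there are a compact set $N\subset Q$, an open subset $V$ of $M$ with $V\subset N$, and distinct points $p_i\in V$, $i\in\mathbb{Z}/k\mathbb{Z}$, for some $k\ge1$, such that
\begin{itemize}
\item[(1)] $N\subset\{t\le1\}$ and $F(N\cap C)\subset V$,
\item[(2)] for each $i$, we have $|t(p_i)|<3/2$, and $F(p_i)$ is joined to $p_{i+1}$ by a path in $V$ of diameter less than $\gamma$,
\item[(3)] there is a $\gamma$-chain $(x_j)_{j=0}^l$ of $f^m$ with $x_0,\dots,x_{l-1}\in K$, $t(x_0)\ge2$, and $x_l=p_0$.
\end{itemize}
\end{lem}

\begin{proof}
Divide $Q$ into closed cubes of side $1/q$, where $q\ge4$ is an integer. Take $q$ so large that for any two intersecting cubes $c,c'\subset C$, both $c\cup c'$ and the convex hull of $F(c\cup c')$ have diameters less than $\gamma/2$. By (B2), this convex hull lies in $\operatorname{int}Q$.

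Call a cube $c$ {\em marked} if there are cubes $c=e_0,e_1,\dots,e_l$, $l\ge0$, such that
\begin{equation}\label{eq:marked}
e_l\subset\{t\ge2\},\quad\text{and}\quad e_j\subset C,\ F(e_j)\cap e_{j+1}\ne\emptyset\ \text{ for }0\le j<l.
\end{equation}
Let $U$ be the union of the marked cubes, let $N$ be the union of the unmarked cubes, and put
\[
V=(\operatorname{int}Q)\setminus U.
\]
Then, $V$ is open, $V\subset N$, and $V$ contains the interior of every unmarked cube.

The cubes in $\{t\ge2\}$ are marked, and those in $\{t\le-2\}$ are unmarked. A cube $c\subset C$ is marked if and only if $F(c)\cap U\ne\emptyset$. By (B3), it follows that all cubes in $\{t\ge1\}$ are marked and all cubes in $\{t\le-1\}$ are unmarked. Hence,
\begin{equation}\label{eq:sides}
N\subset\{t\le1\}\quad\text{and}\quad U\subset\{t\ge-1\}.
\end{equation}
It also follows that $N\cap C$ is the union of the unmarked cubes in $C$. The image of such a cube under $F$ misses $U$ and lies in $\operatorname{int}Q$. This proves (1).

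Call an unmarked cube a {\em border cube} if it meets $U$. Border cubes exist, because the connected set $Q$ is the union of the non-empty closed sets $N$ and $U$. Let $c$ be a border cube with center $p_c$, and let $c'$ be a marked cube meeting $c$. By \eqref{eq:sides}, we have $c\cap c'\subset\{|t|\le1\}$, so
\[
c\cup c'\subset C\cap\{|t|<3/2\}.
\]
Therefore, $F(p_c)\in V$, while $F(c')$ contains a point of $U$.

Consider the segment from $F(p_c)$ to such a point, and let $z$ be its first point in $U$. The points of the segment before $z$ lie in $V\subset N$. So some unmarked cube $c^+$ contains a sequence of them converging to $z$. Since $z\in c^+\cap U$, the cube $c^+$ is again a border cube. Follow the segment from $F(p_c)$ to a point of that sequence, and then go straight to the center $p_{c^+}$. The first piece of this path lies in $V$ and in the convex hull of $F(c\cup c')$. The second piece lies in $\operatorname{int}c^+$, except possibly for its initial point. Thus, the path lies in $V$ and has diameter less than $\gamma$.

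We have defined a self-map $c\mapsto c^+$ of the finite non-empty set of border cubes. It has a cycle of distinct cubes $c_i$, $i\in\mathbb{Z}/k\mathbb{Z}$. Their centers $p_i$ satisfy (2).

Lastly, let $e_0$ be a marked cube meeting $c_0$, and take $e_1,\dots,e_l$ as in \eqref{eq:marked}. All these cubes are marked, and $l\ge1$ because $e_0\subset\{|t|<3/2\}$. For $0\le j<l$, choose $u_j\in e_j$ with $F(u_j)\in e_{j+1}$. Put
\[
(x_0,x_1,\dots,x_{l-1},x_l)=(F(u_{l-1}),F(u_{l-2}),\dots,F(u_0),p_0).
\]
For $j<l-1$, both $f^m(x_j)=u_{l-1-j}$ and $x_{j+1}$ lie in $e_{l-1-j}$. Also, $f^m(x_{l-1})=u_0$ and $x_l=p_0$ lie in $e_0\cup c_0$. So $(x_j)_{j=0}^l$ is a $\gamma$-chain of $f^m$. By (B2) and \eqref{eq:sides}, we have $x_j\in F(C)\cap U\subset K$ for $j<l$. Since $x_0\in e_l$, we have $t(x_0)\ge2$, which proves (3).
\end{proof}

In the final lemma, we close the cycle by a conservative perturbation supported in $V$. The resulting periodic orbit is reached from the right by a $\delta$-chain, but not by arbitrarily fine chains near $K$. Note that $K$ and $\epsilon$ do not depend on $\delta$.

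\begin{lem}
Let $Q$ be a box, $m\ge1$, and $\delta>0$. There is an open and dense subset of $\mathcal{O}(Q,m)$, every element $g$ of which has a periodic point $y$ with $\{g^{mi}(y)\colon i\ge0\}\subset K$ and
\[
\mathcal{D}_K^\delta(g^m,y)\not\subset B_\epsilon\bigl(\mathcal{D}_{B_\epsilon(K)}(g^m,y)\bigr).
\]
\end{lem}

\begin{proof}
Let $f\in\mathcal{O}(Q,m)$, and let $\mathcal{N}\subset\mathcal{O}(Q,m)$ be an open neighborhood of $f$. It suffices to find a non-empty open subset of $\mathcal{N}$ on which the conclusion holds. We may assume that
\begin{equation}\label{eq:close}
d_{C^0}(g^m,f^m)<\delta/3\quad\text{for all }g\in\mathcal{N}.
\end{equation}
Take $\eta>0$ such that $f\circ a^{-1}\in\mathcal{N}$ for all $a\in G$ with $d_{C^0}(a,{\rm id})<\eta$. For this $\eta$, take $0<\gamma<\delta/3$ as in Lemma 2.1. For this $\gamma$, take $F$, $N$, $V$, $(p_i)$, and $(x_j)_{j=0}^l$ as in Lemma 2.4.

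By Lemma 2.1, there is $a\in G_V$ such that $f_1=f\circ a^{-1}\in\mathcal{N}$ and $a(F(p_i))=p_{i+1}$ for all $i$. Since $f_1^{-1}=a\circ f^{-1}$ and $V\subset Q$, the condition (B1) gives
\[
f_1^{-m}=a\circ F\quad\text{on }Q.
\]
Hence, $f_1^{-m}(p_i)=p_{i+1}$ for all $i$, and $f_1^{-m}(N\cap C)\subset a(V)=V$. So $p_0$ is a periodic point of $f_1$ whose least period divides $mk$, and $f_1$ belongs to the open set
\[
\mathcal{N}'=\{g\in\mathcal{N}\colon g^{-m}(N\cap C)\subset V\}.
\]
Apply Lemma 2.2 to $f_1$, $p_0$, and $\mathcal{N}'$. By (1) and (3) of that lemma, there is a non-empty open set $\mathcal{N}''\subset\mathcal{N}'$ such that every $g\in\mathcal{N}''$ has a point $y'$ with $g^{mk}(y')=y'$, $d(y',p_0)<\delta/3$, and
\[
g^{-mi}(y')\in V\cap\{|t|<3/2\}\quad\text{for }0\le i<k.
\]

Fix such $g$ and $y'$, and let $Y$ be the $g^m$-orbit of $y'$. Then, $Y\subset V\cap\{|t|<3/2\}\subset C$ and $g^{-m}(Y)=Y$, so (B2) implies $Y\subset K$. Put $y=g^{-ml}(y')\in Y$. By \eqref{eq:close} and Lemma 2.4 (3), the sequence $(x_0,\dots,x_{l-1},y')$ is a $\delta$-chain of $g^m$ in $K$ ending at $g^{ml}(y)$. Thus,
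\[
x_0\in\mathcal{D}_K^\delta(g^m,y).
\]

It remains to locate the local chain class of $y$. Since the compact set $N\cap C$ lies in the open set $g^m(V)$, there is $\beta>0$ such that
\begin{equation}\label{eq:back}
z'\in N\cap C\ \text{ and }\ d(g^m(z),z')\le\beta\quad\text{imply}\quad z\in V.
\end{equation}
Let $(z_j)_{j=0}^s$ be a $\beta$-chain of $g^m$ in $B_\epsilon(K)$ with $z_s=g^{ms}(y)$. Then, $z_s\in Y\subset N$. By \eqref{eq:eps} and $N\subset\{t\le1\}$, we have $N\cap B_\epsilon(K)\subset C$. So if $z_{j+1}\in N$, then \eqref{eq:back} gives $z_j\in V\subset N$. By backward induction, $z_0\in N$. This shows that
\[
\mathcal{D}_{B_\epsilon(K)}(g^m,y)\subset N\subset Q\cap\{t\le1\}.
\]
Since $x_0\in Q\cap\{t\ge2\}$, it follows from \eqref{eq:eps} that $x_0\notin B_\epsilon(\mathcal{D}_{B_\epsilon(K)}(g^m,y))$.
\end{proof}

Theorem 1.1 now follows by a category argument.

\begin{proof}[Proof of Theorem 1.1]
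If the assertion of (4) holds for an open set $W$, it holds for any larger open set. Since $M$ has a countable base, it is enough to prove that the assertion is generic for a fixed non-empty open set $W$.

By Lemma 2.3 and the second countability of $G$, there are boxes $Q_i\subset W$ and integers $m_i\ge1$, $i\ge1$, such that the open set
\[
\mathcal{O}=\bigcup_{i\ge1}\mathcal{O}(Q_i,m_i)
\]
is dense in $G$. For $i,j\ge1$, let $\mathcal{U}_{i,j}$ be the open and dense subset of $\mathcal{O}(Q_i,m_i)$ given by Lemma 2.5 for $\delta=1/j$. The set
\[
\mathcal{E}=(G\setminus\mathcal{O})\cup\bigcup_{i,j\ge1}\bigl(\mathcal{O}(Q_i,m_i)\setminus\mathcal{U}_{i,j}\bigr)
\]
is a countable union of nowhere dense sets. As $G$ is Polish, $G\setminus\mathcal{E}$ contains a dense $G_\delta$-set.

Let $f\in G\setminus\mathcal{E}$. Then, there is $i$ such that $f\in\mathcal{U}_{i,j}$ for all $j\ge1$. Let $K\subset W$ and $\epsilon>0$ be associated with the box $Q_i$, and put $m=m_i$. Given $\delta>0$, take $j$ with $1/j\le\delta$. Since $\mathcal{D}_K^{1/j}(f^m,y)\subset\mathcal{D}_K^\delta(f^m,y)$ for every $y$, the periodic point provided by $f\in\mathcal{U}_{i,j}$ is as required in (4).
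\end{proof}

We close with the proposition.

\begin{proof}[Proof of Proposition 1.1]
Given $\epsilon>0$, choose $\delta>0$ such that all $\delta$-limit-pseudo orbits of $f$ are $\epsilon/2$-limit shadowed. Let $m$, $K$, and $y$ be as in the statement, and let $x\in\mathcal{D}_K^\delta(f^m,y)$. There is a $\delta$-chain $(x_j)_{j=0}^k$ of $f^m$ in $K$ with $x_0=x$ and $x_k=f^{mk}(y)$. Put $x_j=f^{mj}(y)$ for $j>k$, so that $x_j\in K$ for all $j\ge0$, and define
\[
\xi_{mj+i}=f^i(x_j)\quad\text{for }j\ge0\text{ and }0\le i<m.
\]
The sequence $(\xi_i)_{i\ge0}$ is a $\delta$-pseudo orbit of $f$ which is eventually a true orbit. Hence, some $z\in X$ $\epsilon/2$-limit shadows it. In particular, $d(f^{mj}(z),x_j)\le\epsilon/2$ for all $j\ge0$, and
\[
\lim_{j\to\infty}d(f^{mj}(z),f^{mj}(y))=0.
\]
So the forward $f^m$-orbits of $z$ and $y$ lie in $B_\epsilon(K)$, and Remark 1.2 gives $z\in\mathcal{D}_{B_\epsilon(K)}(f^m,y)$. Since $d(x,z)\le\epsilon/2$, we conclude that $x\in B_\epsilon(\mathcal{D}_{B_\epsilon(K)}(f^m,y))$.
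\end{proof}

\end{document}
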